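# Computing Few Solutions Collapses the Polynomial Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract:**

| Outputs kept on inputs of length $n$ | Consequence | Source |
|---|---|---|
| $1$ | $\mathrm{PH}=\mathrm{S}_2^{\mathrm{NP}\cap\mathrm{coNP}}$ | [10, 4] |
| $n^\gamma$ with $\gamma<1$ | $\mathrm{PH}=\Sigma_2^p$ | [17] |
| $n$ | no relativizable collapse to $\Sigma_2^p$ | this paper |
| $n^{O(1)}$, or even $2^{n^{1-\varepsilon}}$ | $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, so $\mathrm{PH}=\mathrm{S}_2^{\mathrm{NP}}$ | this paper |

The table lists what follows if every multivalued NP function can be pruned to a given number of outputs, while keeping an output wherever it had one. It has been known since 1996 that pruning to one output, or to $n^\gamma$ outputs with $\gamma<1$, collapses the polynomial hierarchy. Those arguments fail once $n$ outputs are allowed. In particular, they do not decide the following claim:

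$$\mathrm{NPMV}\subseteq_c\mathrm{NPFewV}\ \Rightarrow\ \text{the polynomial hierarchy collapses.}\qquad(*)$$

We prove $(*)$, and we prove it with $2^{n^{1-\varepsilon}}$ outputs in place of polynomially many. The result holds for the satisfying assignments of 3CNF formulas, where $\varepsilon$ cannot be taken to be $0$. We also show that, for every polynomially bounded, polynomial-time computable $k$, pruning from $k(n)+1$ outputs to $k(n)$ collapses the hierarchy. Our collapse is to the third level, and relativizable proofs cannot bring it to the second: we construct an oracle relative to which every NP function can be pruned to $n$ outputs and yet $\Sigma_2^p\neq\Pi_2^p$.

# 1 Introduction

Can an NP machine throw away most solutions of a search problem without ever throwing away all of them? How short can the surviving list be made? Finding *all* satisfying assignments of a formula is trivial for a nondeterministic machine, since each path can guess and check one. Finding only a few is harder, because a path that holds one solution cannot see what the other paths hold.

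The first evidence that such pruning is impossible is due to Hemaspaandra, Naik, Ogihara, and Selman. We state their result with the conclusion as later improved by Cai, Chakaravarthy, Hemaspaandra, and Ogihara. (Section 2 defines the notation.)

**Theorem 1.1** ([10, 4]) *If every NPMV function has a single-valued NP refinement, then $\mathrm{PH}=\mathrm{S}_2^{\mathrm{NP}\cap\mathrm{coNP}}$.*

Later work weakened the hypothesis in two ways. One may remove just one output. Naik, Rogers, Royer, and Selman [16] proved that, for each constant $k$, refining $k+1$ outputs to $k$ implies $\mathrm{PH}=\Sigma_2^p$; see [11] for extensions. Or one may let the number of surviving outputs grow with the input length, as Ogihara did.

**Theorem 1.2** ([17]) *Let $0<\gamma<1$. If every NPMV function has an NP refinement with at most $\max(1,\lfloor n^\gamma\rfloor)$ outputs on inputs of length $n$, then $\mathrm{PH}=\Sigma_2^p$.*

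Theorem 1.2 is the only collapse for a length-dependent bound in the survey of Faliszewski and Hemaspaandra [6]. To our knowledge, no collapse has been derived for any $\gamma\geq1$. There is a simple reason for the limit. The argument offers the refinement a list of $t$ candidates and exploits the fact that some must be dropped. But such a list has length at least $t$, so a refinement allowed $n$ outputs can keep every candidate.

We pass this limit by an exponential margin, and we extend the one-output result to growing bounds (see Corollary 5.1):

> Each of the following implies $\mathrm{coNP}\subseteq\mathrm{NP/poly}$: refining all NPMV functions to $2^{n^{1-\varepsilon}}$ outputs, for some $\varepsilon>0$; and refining $k(n)+1$ outputs to $k(n)$, for some polynomially bounded, polynomial-time computable $k\geq 1$.

Section 3 proves the general theorem behind both statements. Its conclusion collapses the hierarchy to the third level, whereas Theorem 1.2 reaches the second. Section 4 explains the difference: Theorem 1.2 relativizes, but its $\gamma=1$ analogue is false relative to an oracle.

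Some remarks on techniques and related work are in order. We offer the refinement $2^t$ candidates at once, by asking it to choose one string from each of $t$ pairs. It must then drop many candidates. The difficulty is that an NP machine cannot certify that a candidate was dropped. This is also why we cannot apply the tuple argument of Amir, Beigel, and Gasarch [1], or its nondeterministic form [2, Lemma 13.6], which starts from a certified excluded vector. Instead we use a hybrid argument to locate one position at which the refinement behaves differently on members and nonmembers of a set. This step is an averaged relative of Kadin's easy-hard argument [12].

We build the advice with the minimax theorem and sampling [14], in place of the tournament argument [13] behind Theorem 1.1. Drucker [5] also uses minimax to obtain advice, in his work on instance compression.

Our oracle uses the same framework as Mahmoud's recent oracle for $\mathrm{DP}=\mathrm{coDP}$ and $\Sigma_2^p\neq\Pi_2^p$ [15]: a table with at most one empty row, simplified by repeated random restrictions over a large alphabet. The new ingredient is that the oracle stores entire decision trees, and the refining machine evaluates them while skipping at most one row.

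# 2 Preliminaries

Our alphabet is $\Sigma=\{0,1\}$, and logarithms are to base 2. Tuples are encoded in a standard way, so that a tuple is at least as long as each of its components. For a partial multivalued function $f$, the set of outputs of $f$ on $x$ is written $\text{set-}f(x)$.

**Definition 2.1** (see [3, 19])

1. NPMV is the class of partial multivalued functions computed by nondeterministic polynomial-time transducers. The outputs on $x$ are the strings written by the accepting paths.
2. For $k:\mathbb N\to\mathbb N^+$, $\mathrm{NP}[k]\mathrm V$ is the class of $f\in\mathrm{NPMV}$ with $\|\text{set-}f(x)\|\leq k(|x|)$ for all $x$. NPSV is $\mathrm{NP}[1]\mathrm V$, and NPFewV is the union of $\mathrm{NP}[k]\mathrm V$ over all polynomials $k$.
3. $\mathrm{NP}[k]\mathrm V/\mathrm{poly}$ is the class of functions $g$ that have at most $k(|x|)$ outputs on each $x$, all of polynomially bounded length, and whose graph $\{\langle x,y\rangle\mid y\in\text{set-}g(x)\}$ is in NP/poly.
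4. A function $g$ is a *refinement* of $f$ if, for all $x$, $\text{set-}g(x)\subseteq\text{set-}f(x)$, and $\text{set-}g(x)$ is nonempty whenever $\text{set-}f(x)$ is. We write $\mathcal F\subseteq_c\mathcal G$ if every function in $\mathcal F$ has a refinement in $\mathcal G$.

We call $k$ *polynomial-time computable* if the binary representation of $k(n)$ can be computed in time polynomial in $n$. A refinement can be altered on finitely many inputs by table lookup, so only the behavior of an output bound at large lengths matters.

The following result turns our nonuniform conclusions into uniform ones. Here $\mathrm S_2^{\mathrm{NP}}$ is symmetric alternation with an NP oracle, a subclass of $\Sigma_3^p\cap\Pi_3^p$.

**Theorem 2.2** ([20, 4]) *If $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, then $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}}$.*

# 3 A Collapse from Pruning Many Solutions

Our main result says that, over a wide range of output bounds, removing even an inverse-polynomial fraction of the permitted outputs collapses the hierarchy. For refinements that take advice, the result is an exact characterization.

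**Theorem 3.1** *Let $k,k':\mathbb N\to\mathbb N^+$, with $k$ polynomial-time computable. Suppose there are $0<\varepsilon<1$ and $c\in\mathbb N$ such that, for all sufficiently large $n$,*
$$k(n)\leq2^{n^{1-\varepsilon}}\qquad\text{and}\qquad k'(n)\leq(1-n^{-c})\,k(n).$$
*Then $\mathrm{NP}[k]\mathrm V\subseteq_c\mathrm{NP}[k']\mathrm V/\mathrm{poly}$ if and only if $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

We also prove a version for one concrete function. Let $f_{\rm SAT}$ map each 3CNF formula to its satisfying assignments. A formula of length $n$ has at most $2^n$ of them, so the next theorem cannot be extended to $\varepsilon=0$ without proving its conclusion outright.

**Theorem 3.2** *Let $0<\varepsilon<1$. If $f_{\rm SAT}$ has a refinement in $\mathrm{NP}[\lfloor2^{n^{1-\varepsilon}}\rfloor]\mathrm V/\mathrm{poly}$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

Both theorems rest on one lemma, for which we need some terminology.

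**Definition 3.3** An *$(m,t)$-board* is an array $X=(x_{i,\beta})$ of strings of length $m$, indexed by $1\leq i\leq t$ and $\beta\in\{0,1\}$. Given a set $L$, a string $b\in\Sigma^t$ is *valid* for $X$ if $x_{i,b_i}\in L$ for every $i$.

**Lemma 3.4** *Let $L$ be any set, let $G\in\mathrm{NP/poly}$, and let $q$ be a polynomial. Suppose that for each sufficiently large $m$ there are an integer $t$ with $1\leq t\leq q(m)$ and a nonempty set $B\subseteq\Sigma^t$ such that every $(m,t)$-board $X$ satisfies the following.*

1. *If $b\in B$ is the only valid string for $X$, then $\langle X,b\rangle\in G$.*
2. *If all $2t$ entries of $X$ are in $L$, then $\langle X,b\rangle\in G$ for at most $(1-1/q(m))\|B\|$ strings $b\in B$.*

*Then $\overline L\in\mathrm{NP/poly}$.*

The lemma is proved at the end of the section, after the two theorems.

**Proof of Theorem 3.1** ($\Leftarrow$): Given $f\in\mathrm{NPMV}$, let $g(x)$ be the lexicographically least output of $f$ on $x$, if there is one. The graph of $g$ is the intersection of an NP set and a coNP set. So if $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, then $g\in\mathrm{NP}[1]\mathrm V/\mathrm{poly}$.

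($\Rightarrow$): Let $L\in\mathrm{NP}$. Put $t(n)=\lceil\log k(n)\rceil$, and let $B_n$ consist of the first $k(n)$ strings of length $t(n)$. Define $f$ as follows. Suppose an input of length $n$ has the form $1^m0X0^r$, where $X$ is an $(m,t(n))$-board written as $2t(n)m$ bits. Then the outputs of $f$ are the strings in $B_n$ that are valid for $X$. On all other inputs, $f$ has no output.

Clearly $f\in\mathrm{NP}[k]\mathrm V$. Let $g\in\mathrm{NP}[k']\mathrm V/\mathrm{poly}$ be a refinement of $f$.

Fix an integer $a>2/\varepsilon$. Given a large $m$, put $n=m^a$, $t=t(n)$, and $B=B_n$. Since $1\leq k'(n)<k(n)$, we have $t\geq1$. Since $t\leq n^{1-\varepsilon}+1$ and $m<n^{\varepsilon/2}$, we have $2tm+m+1\leq n$. So each $(m,t)$-board $X$ can be padded to an input $w_X=1^m0X0^r$ of length exactly $n$. Let
$$G=\{\langle X,b\rangle\mid b\in\text{set-}g(w_X)\}.$$
This set is in NP/poly.

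If $b\in B$ is the only valid string for $X$, then $\text{set-}f(w_X)=\{b\}$, and so $g$ must output $b$. This is condition 1 of Lemma 3.4. On every board, $g$ has at most $k'(n)\leq(1-m^{-ac})\|B\|$ outputs. So condition 2 and the bound on $t$ hold with $q(m)=m^{a(c+1)}$. Hence $\overline L\in\mathrm{NP/poly}$. ∎

**Proof of Theorem 3.2** Let $g$ be the refinement, and let $L\in\mathrm{NP}$. Consider an $(m,t)$-board $X$. By the Cook–Levin construction, for each $i$ we can compute a 3CNF formula $\psi_i$ of size polynomial in $m$, with a distinguished variable $b_i$, that has the following property. For $\beta\in\{0,1\}$, the setting $b_i=\beta$ extends to a satisfying assignment of $\psi_i$ exactly when $x_{i,\beta}\in L$.

Give these formulas disjoint sets of variables, and let $\varphi_X$ be their conjunction. The restrictions of the satisfying assignments of $\varphi_X$ to $b_1,\ldots,b_t$ are exactly the valid strings for $X$.

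Take $t=m^a$. There is a constant $d$, independent of $a$, such that $|\varphi_X|\leq m^{a+d}$ for all sufficiently large $m$. Choose $a>d/\varepsilon$. Then $(a+d)(1-\varepsilon)<a$, and so for large $m$ the function $g$ has at most $2^{t-1}$ outputs on $\varphi_X$.

Let $B=\Sigma^t$, and put $\langle X,b\rangle$ in $G$ when some output of $g$ on $\varphi_X$ restricts to $b$. Then $G\in\mathrm{NP/poly}$, and both conditions of Lemma 3.4 hold with $q(m)=m^a+2$. ∎

It remains to prove the lemma.

**Proof of Lemma 3.4** Fix a large $m$, together with its $t$ and $B$, and write $q=q(m)$. Let $Y=L\cap\Sigma^m$ and $Z=\Sigma^m-L$. If either set is empty, the advice can say so. Assume that both are nonempty.

For $b\in B$ and $t$-tuples $\vec y,\vec x$ of strings of length $m$, let $X[b,\vec y,\vec x]$ be the board that has $y_i$ in position $(i,b_i)$ and $x_i$ in position $(i,1-b_i)$.

A *context* $C$ consists of a string $b\in B$, a tuple $\vec y\in Y^t$, an index $j\in\{1,\ldots,t\}$, and strings $x_i\in\Sigma^m$ for all $i\neq j$. For $w\in\Sigma^m$, we put $C(w)=1$ if $\langle X[b,\vec y,\vec x],b\rangle\in G$ when $x_j=w$, and $C(w)=0$ otherwise. There are finitely many contexts, and each has a description of length polynomial in $m$.

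**Claim 1:** *For all probability distributions $\mu$ on $Y$ and $\nu$ on $Z$, some context $C$ satisfies*
$$\mathop{\mathbb E}_{z\sim\nu}[C(z)]-\mathop{\mathbb E}_{y\sim\mu}[C(y)]\geq1/q^2.$$

*Proof of Claim 1:* For $0\leq j\leq t$, consider the experiment that independently draws

- $b$ uniformly from $B$,
- $y_1,\ldots,y_t$ and $x_1,\ldots,x_j$ from $\mu$, and
- $x_{j+1},\ldots,x_t$ from $\nu$.

Let $p_j$ be the probability that $\langle X[b,\vec y,\vec x],b\rangle\in G$.

In experiment $0$, every $y_i$ is in $L$ and no $x_i$ is. So $b$ is the only valid string, and condition 1 gives $p_0=1$.

In experiment $t$, whatever the value of $b$, the board consists of $2t$ independent samples from $\mu$. Thus the board is independent of $b$. Fixing the board and applying condition 2 gives $p_t\leq1-1/q$.

It follows that $p_{j-1}-p_j\geq1/(tq)\geq1/q^2$ for some $j\geq1$. Experiments $j-1$ and $j$ differ only in that $x_j$ is drawn from $\nu$ in the first and from $\mu$ in the second. The remaining choices, together with $j$, form a random context. So $p_{j-1}-p_j$ is the average, over that context, of the difference in the claim. Some context achieves at least the average. This proves Claim 1.

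**Claim 2:** *There are contexts $C_1,\ldots,C_s$, with $s=4mq^4$, such that*
$$\sum_{r=1}^sC_r(z)>\sum_{r=1}^sC_r(y)\qquad\text{for all }y\in Y\text{ and }z\in Z.$$

*Proof of Claim 2:* Consider the finite zero-sum game in which the minimizing player picks $(y,z)\in Y\times Z$, the maximizing player picks a context $C$, and the payoff is $C(z)-C(y)$. Against a fixed context, the expected payoff of a mixed strategy on $Y\times Z$ depends only on its two marginals. So by Claim 1 the value of the game is at least $1/q^2$.

By the minimax theorem, there is a distribution $\pi$ on contexts such that $\mathbb E_{C\sim\pi}[C(z)-C(y)]\geq1/q^2$ for every pair $(y,z)$. Draw $C_1,\ldots,C_s$ independently from $\pi$. For a fixed pair, the differences $C_r(z)-C_r(y)$ are independent and lie in $[-1,1]$. By Hoeffding's inequality, their sum is nonpositive with probability at most
$$e^{-s/(2q^4)}=e^{-2m}.$$
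There are at most $2^{2m}$ pairs, and $2^{2m}e^{-2m}<1$. So some draw works for all pairs. This proves Claim 2.

Let $\theta=\min_{z\in Z}\sum_rC_r(z)$. By Claim 2, a string $w$ of length $m$ is in $\overline L$ if and only if at least $\theta$ of the values $C_r(w)$ equal 1. The advice for length $m$ consists of $C_1,\ldots,C_s$, the number $\theta$, and the advice for $G$ at the relevant lengths. On input $w$, an NP machine guesses $\theta$ distinct indices $r$ and, for each, a certificate that $C_r(w)=1$. Thus $\overline L\in\mathrm{NP/poly}$. ∎

# 4 Linearly Many Solutions Without a Second-Level Collapse

The proof of Theorem 3.1 relativizes. So does Theorem 1.2, as the following short proof of it shows.

Let a $\Pi_2^p$ set be given by the condition $(\forall u)[\langle x,u\rangle\in L]$, where $L\in\mathrm{NP}$ and all the strings $\langle x,u\rangle$ for a given $x$ have the same length $m$. Refine the function that maps $(w_1,\ldots,w_t)$ to all $i$ such that $w_j\in L$ for every $j\neq i$. Since $\gamma<1$, for a suitable polynomial $t=t(m)$ the refinement has at most $t/2$ outputs on tuples of length-$m$ strings.

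A *probe* is a position $i$ together with $t-1$ members of $L\cap\Sigma^m$. It *passes* $w$ if the refinement outputs $i$ when $w$ is inserted at position $i$. Every probe passes every $w\in\Sigma^m-L$. For any nonempty $W\subseteq L\cap\Sigma^m$, a random probe with entries from $W$ passes at most half of $W$ on average. Hence there are $m+1$ probes such that no member of $L\cap\Sigma^m$ passes them all. A $\Sigma_2^p$ machine guesses $m+1$ probes, with certificates for their entries, and checks that no $\langle x,u\rangle$ passes them all. So $\Pi_2^p\subseteq\Sigma_2^p$.

We now show that the restriction $\gamma<1$ is exactly what relativizable proofs need in order to reach the second level.

**Theorem 4.1** *There is a recursive oracle $A$ relative to which*
$$\mathrm{NPMV}\subseteq_c\mathrm{NP}[\max(1,n)]\mathrm V\qquad\text{and}\qquad\Sigma_2^p\neq\Pi_2^p.$$

The proof uses decision trees that read whole rows of a table.

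**Definition 4.2** Fix an integer $K\geq2$ and a finite set $V$ of *rows*. The numbers $0,\ldots,K-1$ are *labels*.

1. A *filling* assigns to each row a label or the symbol $\bot$. A *restriction* assigns labels to some rows and leaves the others *free*.
2. A *term* consists of a set of rows, its *scope*, and a set of *permitted* values for each row in the scope. Each permitted set contains at least one label and may contain $\bot$. The *width* of a term is the size of its scope.
3. A partial assignment *violates* a term if it gives some row in the scope a value that is not permitted. A filling *satisfies* a term if it does not violate it.
4. Let $F$ be a finite list of terms and $\rho$ a restriction. Consider a decision tree that reads only free rows lying in the scope of some term of $F$, and that branches on all $K+1$ possible values. It *solves $F$ under $\rho$* if, on every filling that extends $\rho$, it names a satisfied term or correctly reports that there is none.

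The next lemma is a large-alphabet form of Håstad's switching lemma [9]. It differs from [15, Lemma 5.2] mainly in that the tree must also handle the answer $\bot$.

**Lemma 4.3** *Let $F$ be a list of terms of width less than $K$, let $d\geq1$, and let $\delta=1/(16K^3)$. Choose $\rho$ by independently leaving each row free with probability $\delta$ and otherwise giving it a uniformly random label. With probability at least $1-4^{-d}$, some tree of depth less than $d$ solves $F$ under $\rho$.*

We prove the lemma after using it to build the oracle.

**Proof of Theorem 4.1** The oracle contains two kinds of strings.

A *cell* is a string $1uv$ with $|u|=|v|$. The cells with $|u|=\ell$ form *table $\ell$*, and $u$ is the row of the cell. Each row will have at most one cell in $A$. The set
$$D=\{1^\ell\mid(\forall u\in\Sigma^\ell)(\exists v\in\Sigma^\ell)[1uv\in A]\}$$
is in $\Pi_2^{p,A}$, and we will keep it out of $\Sigma_2^{p,A}$.

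Let $N_1,N_2,\ldots$ be a standard enumeration of nondeterministic oracle transducers, where $N_i$ is clocked to run for at most $n^i+i$ steps. A *task* is a pair $(i,x)$ with $|x|\geq\max(i,6)$. Its *level* is $j=\lceil\log(|x|^i+i)\rceil$. Each level has finitely many tasks.

The second kind of string is an *address* $0\langle i,x,h,p,0^{2^j}\rangle$, where $(i,x)$ is a task of level $j$. The addresses of a task will describe a decision tree for it. Addresses of level $j$ are longer than $2^j$, so a task can query only addresses of lower levels.

Finally, let $M_1,M_2,\ldots$ enumerate the $\Sigma_2^p$ oracle machines. On inputs of length $\ell$, the machine $M_s$ guesses a string $z$ of length $\ell^s+s$ and then branches universally, with at most $\ell^s+s$ further steps on each branch.

We build $A$ in stages, starting from the empty set and $J_0=0$. Stage $s$ fills one table, handles all levels $j$ with $J_{s-1}<j\leq J_s$, and defeats $M_s$.

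**Parameters of stage $s$.** For a length $\ell$, put
$$T=\ell^s+s,\qquad J=\lceil\log\max(T,2\ell+1)\rceil,\qquad K=2^J+1,\qquad\delta=\frac1{16K^3}.$$
Choose $\ell$ so large that
$$2\ell+1>2^{J_{s-1}},\qquad K\leq2^\ell,\qquad2^\ell(\delta/2)^{J+1}\geq T+16.\tag{4.1}$$
This is possible because, for fixed $s$, we have $(2/\delta)^{J+1}=2^{O(\log^2\ell)}$. Set $J_s=J$, and identify the labels with strings of length $\ell$.

We maintain a set $V$ of free rows of table $\ell$, initially $\Sigma^\ell$. When a row $u$ receives a label $v$, we put $1uv$ into $A$ and remove $u$ from $V$. For a filling $\omega$ of $V$, let $A_\omega$ consist of the strings put into $A$ so far, together with the cells $1u\,\omega(u)$ for which $\omega(u)\neq\bot$.

Consider a computation path that makes fewer than $K$ queries, specified by its choices and its oracle answers. Suppose these answers are correct for at least one $A_\omega$. Then the fillings for which they are correct are described by a term of width less than $K$. Indeed, a positive answer about a cell of a free row determines that row's label. If all answers about the row are negative, they exclude fewer than $K$ labels and do not exclude $\bot$.

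**Shrinking.** Suppose we have lists $F_1,F_2,\ldots$ of such terms and depth bounds $d_1,d_2,\ldots$ with $\sum_a4^{-d_a}\leq1/2$. Suppose also that $\delta\|V\|\geq16$. By Chebyshev's inequality, the random restriction of Lemma 4.3 leaves fewer than $\delta\|V\|/2$ rows free with probability at most $1/4$. So, by that lemma, some restriction leaves at least $\delta\|V\|/2$ rows free and allows each $F_a$ to be solved by a tree of depth less than $d_a$.

To *shrink* is to apply such a restriction. We shrink at most $J+1$ times in the stage. By (4.1), the requirement $\delta\|V\|\geq16$ always holds, and more than $T$ rows remain free at the end.

**Handling the levels.** Take $j=J_{s-1}+1,\ldots,J$ in increasing order. For each task $(i,x)$ of level $j$, form the list of terms of the accepting paths of $N_i$ on $x$, and give it the depth bound $|x|$. At most $n2^n$ tasks have $|x|=n$, and
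$$\sum_{n\geq6}n2^n4^{-n}=7/32.$$
So we can shrink. Each task $(i,x)$ of level $j$ thereby gets a tree of depth less than $|x|$.

We store this tree in the oracle. Identify each node with the sequence $h$ of answers leading to it, and give the node an *instruction*:

- $0u$, if the node reads row $u$;
- $1e$, if the node is a leaf naming the term of a path whose nondeterministic choices are $e$;
- $1$, if the node is a leaf reporting that no term is satisfied.

Put $0\langle i,x,h,p,0^{2^j}\rangle$ into $A$ for every prefix $p$ of the instruction at $h$. The tree reads only rows whose cells $N_i$ can query on $x$, so every instruction has length at most $|x|^i+i+1$.

**Defeating $M_s$.** For each $z\in\Sigma^T$, form the list of terms of the rejecting branches of $M_s$ on $1^\ell$ with guess $z$, and give it the depth bound $T+1$. Since $2^T4^{-(T+1)}\leq1/2$, we can shrink once more. Let $\omega$ give label $0$ to every remaining free row.

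If $M_s^{A_\omega}$ rejects $1^\ell$, we complete the table according to $\omega$. No row is empty, so $1^\ell\in D$.

Otherwise, some guess $z$ has no rejecting branch. The tree for $z$ reports this after reading at most $T$ rows of $\omega$. Choose a free row that it did not read, leave that row empty, and complete the other rows according to $\omega$. The tree still reports that there is no rejecting branch. So $M_s$ accepts $1^\ell$, although $1^\ell\notin D$. This ends the stage.

Every string added at a later stage is longer than $2^J\geq T$. Hence $M_s^A$ does not accept $D$, and we conclude that $\Sigma_2^{p,A}\neq\Pi_2^{p,A}$. Each stage is a finite search, so $A$ is recursive.

**The refinements.** After we shrink for level $j$, the only strings of length at most $2^j$ that can still enter $A$ are cells of free rows. So the tree stored for a task $(i,x)$ is correct for the final oracle. That is, on the final table it leads to an accepting path of $N_i^A$ on $x$ whenever one exists. Moreover, the tree reads rows of only one table, and that table has at most one empty row.

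Fix $i$. We define a transducer $R_i$ that refines the function computed by $N_i^A$. On the finitely many $x$ for which $(i,x)$ is not a task, it uses a lookup table with at most one output per input. On other inputs it walks down the stored tree, recovering each instruction by prefix search.

At an instruction $0u$, the machine chooses nondeterministically between two actions.

1. It guesses $v\in\Sigma^{|u|}$, checks that $1uv\in A$, and follows the branch $v$. If the check fails, the path rejects.
2. It *skips* the row and follows the branch $\bot$. Each computation path may do this at most once.

At an instruction $1e$, it runs $N_i^A$ on $x$ with the choices $e$, and it outputs the result if that run accepts. At the instruction $1$, it rejects.

This takes time polynomial in $|x|$, and every output of $R_i^A$ is an output of $N_i^A$. The walk that follows the true contents of the table meets at most one empty row, so $R_i$ can perform it. Thus $R_i^A$ has an output whenever $N_i^A$ has one.

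Finally, each row has at most one cell in $A$. A completed walk is therefore determined by whether it skips and, if so, at which step. The tree has depth at most $|x|-1$, so there are at most $|x|$ completed walks, and each yields at most one output. ∎

We close the section with the postponed proof, which uses Razborov's encoding method [18].

**Proof of Lemma 4.3** Given $\rho$, consider the tree that goes through the terms of $F$ in order. It passes over any term violated by the values known so far. For any other term, it reads all unknown rows in the scope, in a fixed order. It stops if that term is now satisfied, and continues otherwise. If the list is exhausted, it reports that no term is satisfied. This tree solves $F$ under $\rho$.

Call $\rho$ *bad* if the tree has depth at least $d$. For a bad $\rho$, fix a branch with at least $d$ reads and keep only its first $d$ reads. Let $\tau_1,\ldots,\tau_r$ be the terms for which these reads were made. Let $S_a$ be the set of rows read for $\tau_a$, and let $\pi_a$ record the answers. The sets $S_a$ are disjoint, and only the last block of reads may be incomplete.

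Let $\sigma_a$ give each row of $S_a$ the least label that $\tau_a$ permits. Put $\rho^*=\rho\cup\sigma_1\cup\cdots\cup\sigma_r$. This is a restriction with exactly $d$ fewer free rows than $\rho$, so
$$\Pr[\rho]=\Pr[\rho^*]\left(\frac{\delta K}{1-\delta}\right)^d.$$

For each of the $d$ reads, record the position of the row in the scope of its term, the answer, and whether the read is the last one in its block. There are at most $(2(K-1)(K+1))^d\leq(2K^2)^d$ possible records.

We claim that $\rho^*$ and the record determine $\rho$. Suppose we know the partial assignment
$$\alpha_a=\rho\cup\pi_1\cup\cdots\cup\pi_{a-1}\cup\sigma_a\cup\cdots\cup\sigma_r,$$
as we do for $a=1$. Every term before $\tau_a$ is violated by $\rho\cup\pi_1\cup\cdots\cup\pi_{a-1}$. The term $\tau_a$ is violated neither by that assignment nor by $\sigma_a$, and its scope is disjoint from all later blocks. So $\tau_a$ is the first term that $\alpha_a$ does not violate. The record now gives $S_a$ and $\pi_a$, and hence $\alpha_{a+1}$. In this way we find all the sets $S_a$, and freeing their rows in $\rho^*$ gives $\rho$.

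For each fixed record, then, the map $\rho\mapsto\rho^*$ is injective. Summing over the records gives
$$\Pr[\rho\text{ is bad}]\leq\left(\frac{2K^3\delta}{1-\delta}\right)^d=\left(\frac1{8(1-\delta)}\right)^d\leq4^{-d}.\qquad∎$$

# 5 Conclusions

Theorems 3.1 and 3.2 yield the claim $(*)$, along with several related results. In part 4 below, a query to an NPSV function returns its value, or a special symbol if the function is undefined there [7].

**Corollary 5.1** *Each of the following implies $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, and hence $\mathrm{PH}=\mathrm S_2^{\mathrm{NP}}$.*

1. *$\mathrm{NPMV}\subseteq_c\mathrm{NP}[\lfloor2^{n^{1-\varepsilon}}\rfloor]\mathrm V$ for some $0<\varepsilon<1$.*
2. *$\mathrm{NPMV}\subseteq_c\mathrm{NPFewV}$.*
3. *$\mathrm{NP}[k+1]\mathrm V\subseteq_c\mathrm{NP}[k]\mathrm V$ for some polynomially bounded, polynomial-time computable $k:\mathbb N\to\mathbb N^+$.*
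4. *For some $0<\varepsilon<1$, a deterministic polynomial-time machine finds a satisfying assignment of every satisfiable 3CNF formula of length $n$ with at most $n^{1-\varepsilon}$ adaptive queries to an NPSV function.*

**Proof:** Part 1 follows from Theorem 3.2. The hypothesis of part 2 implies that of part 1, after altering each refinement on finitely many inputs. Part 3 is Theorem 3.1 for the bounds $k+1$ and $k$, whose ratio is $1-1/(k(n)+1)$.

For part 4, simulate the machine nondeterministically, cutting off any path that exceeds the time or query bound. At each query, either declare the function undefined or guess and verify its value. Output the final result only if it satisfies the formula. This refines $f_{\rm SAT}$. Each query has at most two possible simulated answers, so there are at most $2^{n^{1-\varepsilon}}$ outputs, and Theorem 3.2 applies. ∎

The query bound in part 4 is nearly optimal, since $n$ queries suffice by prefix search. Also, combining Theorem 4.1 with the relativized forms of Theorem 3.1 and Yap's theorem [20] shows that the hierarchy relative to our oracle collapses to its third level and not to its second.

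Three questions remain open. First, our results do not say whether $\mathrm{NPMV}\subseteq_c\mathrm{NPFewV}$ implies $\mathrm{PH}=\mathrm P^{\Sigma_2^p}$. Second, we do not know whether part 3 of Corollary 5.1 holds for superpolynomial $k$, where the gap in our hybrid argument is too small to be sampled. Third, an NPMV function may have far more than $2^n$ outputs on inputs of length $n$, and we do not know whether refining all such functions to $2^n$ outputs collapses the hierarchy. For background on the wider study of refinements, see [6, 8].
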